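\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{An elementary proof that harmonic measure density ratios
oscillate at points of vanishing density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\omega$ be the harmonic measure of an open set in $\R^{n+1}$ with compact boundary. Lloret and Tolsa proved that, at $\omega$-almost every point where $\omega(B(x,r))/r^n$ tends to zero, this ratio is not almost monotone in $r$. We give a short proof of their theorem, valid for all $n\geq1$. It uses neither singular integrals nor rectifiability: we regularize the Green function and integrate by parts against two explicit test functions.
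\end{abstract}

\section{Introduction}

This note concerns the harmonic measure of small balls in $\R^{n+1}$, compared with the $n$-th power of their radius. In the plane, harmonic measure always lives on a set of dimension at most one, by a theorem of Jones and Wolff \cite{JW}, and even on a set of $\sigma$-finite length, by a theorem of Wolff \cite{W2}. For $n\geq2$, Bourgain \cite{B} showed that its dimension stays away from $n+1$, while Wolff \cite{W} found a domain in $\R^3$ for which it exceeds $2$.

For a Radon measure $\mu$ and a harmonic measure $\omega$, write
\begin{equation*}
\Theta^n_\mu(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad
Z=\Big\{x\in\R^{n+1}:\lim_{r\to0}\Theta^n_\omega(x,r)=0\Big\}.
\end{equation*}
By the results above, $\omega(Z)$ vanishes in the plane but can be positive in $\R^3$. Lloret and Tolsa \cite{LT} recently found that the density ratios must oscillate on $Z$. Our aim is to give a simple proof of their result.

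\begin{theorem}[Lloret, Tolsa]\label{thm:main}
Let $n\geq1$, and let $\omega=\omega^p_\Omega$ be the harmonic measure, with pole $p\in\Omega$, of an open set $\Omega\subset\R^{n+1}$ whose boundary is compact. Then $\omega$-almost every $x\in Z$ satisfies
\begin{equation}\label{eq:osc}
\limsup_{R\to0}\,\sup_{0<r<R}\frac{\Theta^n_\omega(x,r)}{\Theta^n_\omega(x,R)}=\infty.
\end{equation}
\end{theorem}

At a point $x\in\supp\omega$, the failure of \eqref{eq:osc} means that the density ratio is \emph{almost increasing} near zero: for some integer $m\geq1$,
\begin{equation}\label{eq:mono}
\Theta^n_\omega(x,r)\leq m\,\Theta^n_\omega(x,R)\qquad\text{for }0<r\leq R<1/m.
\end{equation}

The proof in \cite{LT} rests on a rectifiability criterion of Tolsa \cite[Th.~1.5]{T} involving the Riesz transform. Applying it requires a non-homogeneous $Tb$ theorem, the David--Mattila lattice, capacity estimates, an approximation by Wiener regular sets, and a touching point argument in a modified domain. The planar case is deduced there from \cite{W2}. None of these tools is needed here.

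Our starting point is instead a theorem of Rad\'o type due to Kr\'al \cite{K} (see also \cite{JL,GS}): a $C^1$ function which is harmonic off its zero set is harmonic. We prove from scratch a stable form of this fact for non-negative subharmonic functions, Theorem \ref{thm:key}. Roughly, it says that the Riesz measure of such a function cannot be almost entirely concentrated on a set of zeros where the density ratios are bounded and tend to zero. If Theorem \ref{thm:main} were false, then \eqref{eq:mono} would put suitable rescalings of the Green function in exactly this situation.

Several ingredients come from earlier work. The idea of arguing at a density point of a set where \eqref{eq:mono} holds, at a doubling scale, is from \cite{LT}. The regularization in Lemma \ref{lem:reg} is of Calder\'on--Zygmund type. The same redistribution of mass is used by Badger and Jain \cite[L.~2.3]{BJ}, who obtain a $C^{1,\alpha}$ potential when the density ratios decay like a power. Applying Green's formula to a function of the gradient of the Green function is familiar from \cite{JW}, and \eqref{eq:kato} below is a form of Kato's inequality \cite{Ka}. The step that replaces the rectifiability criterion is Lemma \ref{lem:energy}.

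As observed in \cite{LT}, the theorem extends to points of zero lower density.

\begin{corollary}\label{cor:liminf}
In the setting of Theorem \ref{thm:main}, \eqref{eq:osc} holds at $\omega$-almost every $x$ such that $\liminf_{r\to0}\Theta^n_\omega(x,r)=0$.
\end{corollary}

Section \ref{sec:prelim} derives the corollary and lists the textbook facts that we use. Theorem \ref{thm:key} is proved in Section \ref{sec:key}. In Section \ref{sec:red} we select a compact set, a point and a sequence of scales, and in Section \ref{sec:proof} we check the hypotheses of Theorem \ref{thm:key} at those scales.

\section{Preliminaries}\label{sec:prelim}

Balls are open, and $B_r=B(0,r)$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $n$. Integrals with no measure indicated are taken with respect to Lebesgue measure.

\subsection{Deduction of Corollary \ref{cor:liminf} from Theorem \ref{thm:main}}

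Suppose that $x\in\supp\omega$ has zero lower density and that \eqref{eq:osc} fails at $x$. Then \eqref{eq:mono} gives
\[
\limsup_{r\to0}\Theta^n_\omega(x,r)\leq m\liminf_{R\to0}\Theta^n_\omega(x,R)=0.
\]
So $x\in Z$, and by Theorem \ref{thm:main} such points form an $\omega$-null set.

\subsection{Subharmonic functions}

Let $\EE$ be the fundamental solution of $-\Delta$ in $\R^{n+1}$, which is logarithmic if $n=1$. Let $v$ be subharmonic near the closure of a ball $B=B(\xi,r)$, with Riesz measure $\nu=\Delta v$. We recall two facts from \cite[Chapters 3 and 4]{AG}. By the Riesz decomposition theorem, $v=H-\EE*(\nu|_B)$ in $B$, with $H$ harmonic in $B$. By Jensen's formula, the mean of $v$ over $\partial B$ equals
\[
v(\xi)+c_n\int_0^r\Theta^n_\nu(\xi,t)\,dt,
\]
with $c_n>0$. Since $v$ lies below its Poisson integral in $B$, it follows that
\begin{equation}\label{eq:jensen}
\sup_{|x-\xi|\leq r/2}v(x)\lesssim\int_0^r\Theta^n_\nu(\xi,t)\,dt
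\qquad\text{if $v\geq0$ and $v(\xi)=0$.}
\end{equation}
We also need the interior gradient estimate \cite[Th.~3.9]{GT}: any function $v$ which is $C^2$ near $\overline{B(x,r)}$ satisfies
\begin{equation}\label{eq:grad}
|\nabla v(x)|\lesssim \frac1r\sup_{B(x,r)}|v|+r\sup_{B(x,r)}|\Delta v|.
\end{equation}

\subsection{Harmonic measure}\label{sec:hm}

We may replace $\Omega$ by its component containing $p$, since this does not change $\omega$. If $n=1$, we assume as usual that $\partial\Omega$ is not polar, so that $\omega$ is defined.

Harmonic measure is the balayage of the unit mass at $p$ onto the complement of $\Omega$, and so it has the following classical properties (see \cite[Chapter IV]{La}, and \cite[Section II.4]{ST} for $n=1$). It vanishes on polar sets, and there is a constant $c$ such that
\[
G=\EE(\,\cdot-p)-\EE*\omega+c
\]
is non-negative everywhere and vanishes on $\partial\Omega$ outside a polar set. Here $c=0$ unless $n=1$ and $\Omega$ is unbounded. The function $G$ is the Green function, extended to the whole space. All that we will use is that
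\begin{equation}\label{eq:green}
G\geq0\text{ is subharmonic in }\R^{n+1}\setminus\{p\},\quad
\Delta G=\omega\text{ there},\quad G=0\ \ \omega\text{-a.e.}
\end{equation}
No regularity of $\Omega$ is required for this.

\section{Key theorem}\label{sec:key}

\begin{theorem}\label{thm:key}
Let $u\geq0$ be subharmonic near $\overline{B_{12}}$, and let $\mu$ be the restriction of its Riesz measure to $B_{12}$. Let $0<\delta<1$, and let $E\subset\overline{B_{12}}$ be a compact set such that:
\begin{enumerate}[label=\alph*)]
\item $0\in E$, and $u=0$ on $E$.
\item The function $\theta(t)=\sup\{\Theta^n_\mu(\xi,r):\xi\in E,\ 0<r\leq t\}$ satisfies $\theta(t)\leq1$ for all $t>0$, and $\theta(t)\to0$ as $t\to0$.
\item $\mu(B_{12}\setminus E)\leq\delta$.
\end{enumerate}
Then $\mu(B_1)\lesssim\delta^{1/3}$.
\end{theorem}

Notice that the bound does not depend on the rate at which $\theta$ tends to zero. Throughout this section we assume the hypotheses of the theorem, and we set
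\[
d(x)=\dist(x,E),\qquad U=B_2\setminus E.
\]
Since $0\in E$, we have $d(x)\leq|x|$. The first step turns $u$ into a $C^1$ function by spreading out the mass that lies off $E$.

\begin{lemma}\label{lem:reg}
There are non-negative functions $g\in C^1(B_2)\cap C^\infty(U)$ and $f\in C^\infty(U)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\Delta g=\mu|_E+f\chi_U\,dx$ in $B_2$, in the sense of distributions.
\item $\int_U\big(f+d\,|\nabla f|\big)\lesssim\delta$.
\item $g\lesssim d$ and $|\nabla g|\lesssim1$ in $B_2$, and $\nabla g=0$ on $E\cap B_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a radial function $\varphi\in C_c^\infty(B_1)$ with $\varphi\geq0$ and $\int\varphi=1$. For $y\notin E$ put $r_y=d(y)/2$, and define
\[
\varphi_y(x)=\frac1{r_y^{n+1}}\,\varphi\Big(\frac{x-y}{r_y}\Big),\qquad
f(x)=\int_{E^c}\varphi_y(x)\,d\mu(y),\qquad \nu=\mu|_E+f\,dx.
\]
Because $d$ is $1$-Lipschitz,
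\begin{equation}\label{eq:supp}
|x-y|<r_y<d(x)<3r_y\qquad\text{for }x\in\supp\varphi_y.
\end{equation}
Hence $f$ vanishes on $E$ and is smooth off $E$. Also $\int(\varphi_y+d\,|\nabla\varphi_y|)\lesssim1$, so (ii) follows from c) and Fubini's theorem.

Write $u=H-\EE*\mu$ in $B_{12}$, with $H$ harmonic, and set
\[
g=H-\EE*\nu.
\]
This function is subharmonic in $B_{12}$ with Riesz measure $\nu$. Thus (i) holds, and $g$ is smooth off $E$. As $\varphi$ is radial, the mean value property gives $\EE*\varphi_y\leq\EE(\,\cdot-y)$, with equality outside $B(y,r_y)$, and in particular on $E$. Integrating in $y$, we obtain
\[
g\geq u\geq0\quad\text{in }B_{12},\qquad g=u=0\quad\text{on }E\cap B_{12}.
\]

We turn to (iii). If $\xi\in E$ and $x\in\supp\varphi_y$, then $|y-\xi|<2|x-\xi|$ by \eqref{eq:supp}. Therefore
\[
\nu(B(\xi,t))\leq\mu(B(\xi,2t))\lesssim t^n\,\theta(2t)\qquad\text{for all }t>0.
\]
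Now let $x\in B_3\setminus E$, and let $\xi\in E$ be a point nearest to $x$. The same observation, together with $r_y>d(x)/3$, gives
\[
f(x)\lesssim\frac{\mu(B(\xi,2d(x)))}{d(x)^{n+1}}\lesssim\frac{\theta(2d(x))}{d(x)}.
\]
The closure of $B(\xi,2d(x))$ lies in $B_{12}$, because $|x|+3d(x)<12$. So \eqref{eq:jensen} yields
\begin{equation}\label{eq:gsize}
g(x)\lesssim\int_0^{2d(x)}\Theta^n_\nu(\xi,t)\,dt\lesssim d(x)\,\theta(4d(x)).
\end{equation}
For $x\in U$, the closure of $B(x,d(x)/2)$ lies in $B_3\setminus E$. Applying \eqref{eq:grad} in this ball, with the last two estimates, we get
\begin{equation}\label{eq:ggrad}
|\nabla g(x)|\lesssim\theta(6d(x)).
\end{equation}
Since $\theta(t)\to0$, \eqref{eq:gsize} shows that $g$ is differentiable with zero gradient at every point of $E\cap B_2$, and \eqref{eq:ggrad} shows that $\nabla g$ is continuous at these points. So $g\in C^1(B_2)$. The bounds in (iii) follow from $\theta\leq1$.
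\end{proof}

Fix $\eta\in C_c^\infty(B_2)$, depending only on $n$, with $0\leq\eta\leq1$ and $\eta=1$ on $B_1$. Define
\[
h=e^{-g/\delta},\qquad
I=\frac1\delta\int\eta^2\,h\,|\nabla g|^2,\qquad
J=\frac1{\delta^2}\int\eta^3\,h\,|\nabla g|^3.
\]
We have $0<h\leq1$, and both integrals are finite. One may think of $I$ as the flux of $\nabla g$ through the level sets of $g$ at heights comparable to $\delta$. The next lemma shows that this flux is small. The reason is that $|\nabla g|$ is almost subharmonic, even across $E$, where it vanishes.

\begin{lemma}\label{lem:energy}
We have $J\lesssim1$ and $I\lesssim\delta^{1/3}$.
\end{lemma}

\begin{proof}
Let $\psi=\eta^3(1-h)$. Then $0\leq\psi\leq g/\delta\lesssim d/\delta$. In $U$, where $\Delta g=f$, we compute
\begin{equation}\label{eq:lap}
\Delta\psi=(1-h)\,\Delta(\eta^3)+\frac6\delta\,\eta^2h\,\nabla\eta\cdot\nabla g
+\frac1\delta\,\eta^3hf-\frac1{\delta^2}\,\eta^3h\,|\nabla g|^2.
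\end{equation}
In particular $\Delta\psi\in L^1(U)$. We claim that
\begin{equation}\label{eq:kato}
\int_U|\nabla g|\,\Delta\psi\geq-\int_U\psi\,|\nabla f|.
\end{equation}
To see this, let $\Phi_\varepsilon$ be the mollification at scale $\varepsilon$ of $z\mapsto\max(|z|-2\varepsilon,0)$ in $\R^{n+1}$. It is smooth, convex and $1$-Lipschitz, it vanishes on $B_\varepsilon$, and it tends to $|z|$ uniformly as $\varepsilon\to0$. The function $w=\Phi_\varepsilon(\nabla g)$ satisfies, in $U$,
\[
\Delta w=\sum_{i=1}^{n+1}\big\langle D^2\Phi_\varepsilon(\nabla g)\,\nabla\partial_ig,\nabla\partial_ig\big\rangle
+\nabla\Phi_\varepsilon(\nabla g)\cdot\nabla f\geq-|\nabla f|.
\]
The field $w\nabla\psi-\psi\nabla w$ is supported in $\supp\eta\cap\{|\nabla g|\geq\varepsilon\}$. This is a compact subset of $U$, because $\nabla g$ is continuous and vanishes on $E$. By the divergence theorem,
\[
\int_Uw\,\Delta\psi=\int_U\psi\,\Delta w\geq-\int_U\psi\,|\nabla f|,
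\]
and \eqref{eq:kato} follows by letting $\varepsilon\to0$.

Now insert \eqref{eq:lap} into \eqref{eq:kato}. The last term of \eqref{eq:lap} contributes $-J$. Using $|\nabla g|\lesssim1$ and Lemma \ref{lem:reg}(ii), we find
\[
J\lesssim1+I+\frac1\delta\int_Uf+\frac1\delta\int_Ud\,|\nabla f|\lesssim1+I.
\]
On the other hand, H\"older's inequality gives
\[
I\leq\frac1\delta\,(\delta^2J)^{2/3}\Big(\int_{B_2}h\Big)^{1/3}\lesssim\delta^{1/3}J^{2/3}.
\]
Thus $J\lesssim1+J^{2/3}$. Since $J$ is finite, this gives $J\lesssim1$, and then $I\lesssim\delta^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
As $g\in C^1(B_2)$, we may test the equation in Lemma \ref{lem:reg}(i) against $\eta^2h\in C^1_c(B_2)$. This function is non-negative and equals $1$ on $E\cap B_1$. Using $f\geq0$ and $h\nabla g=-\delta\nabla h$, we get
\[
\mu(E\cap B_1)\leq-\int\nabla g\cdot\nabla(\eta^2h)
=I+\delta\int\nabla h\cdot\nabla(\eta^2)
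=I-\delta\int h\,\Delta(\eta^2).
\]
By c) and Lemma \ref{lem:energy}, we conclude that $\mu(B_1)\lesssim I+\delta\lesssim\delta^{1/3}$.
\end{proof}

\section{Reduction to a compact set and to doubling scales}\label{sec:red}

Suppose that Theorem \ref{thm:main} is false. For $m\geq1$, let $F_m$ be the set of points $x\in Z\cap\supp\omega$ which satisfy $G(x)=0$ and \eqref{eq:mono}. These sets are Borel: $\Theta^n_\omega(x,r)$ is lower semicontinuous in $x$ and left continuous in $r$, so only rational radii need to be considered. Since $G=0$ $\omega$-a.e., we can fix $m$ with $\omega(F_m)>0$.

By Egorov's theorem and inner regularity, there is a compact set $F\subset F_m$, with $\omega(F)>0$, on which $\Theta^n_\omega(\,\cdot\,,1/k)\to0$ uniformly as $k\to\infty$. In view of \eqref{eq:mono},
\begin{equation}\label{eq:unif}
\lim_{r\to0}\,\sup_{x\in F}\Theta^n_\omega(x,r)=0.
\end{equation}
By the differentiation theorem for Radon measures \cite[Th.~2.12 and Cor.~2.14]{M}, $\omega$-almost every $x\in F$ satisfies
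\begin{equation}\label{eq:dens}
\lim_{r\to0}\frac{\omega(B(x,r)\setminus F)}{\omega(B(x,r))}=0
\qquad\text{and}\qquad
\lim_{r\to0}\frac{r^{n+1}}{\omega(B(x,r))}<\infty.
\end{equation}
After a translation, we may assume that the origin is such a point of $F$. Then there are arbitrarily small radii $R$ with
\begin{equation}\label{eq:doub}
\omega(B_{13R})\leq13^{n+2}\,\omega(B_R).
\end{equation}
Otherwise, iterating the opposite inequality would give $\omega(B_r)=O(r^{n+2})$ as $r\to0$, which is incompatible with the second limit in \eqref{eq:dens}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the assumption and the notation of Section \ref{sec:red}. Let $0<\delta<1$. By \eqref{eq:dens}, we can choose $R$ satisfying \eqref{eq:doub} and so small that
\[
R<1/m,\qquad 12R<|p|,\qquad \omega(B_{12R}\setminus F)\leq\delta\,\omega(B_{12R}).
\]
Set
\[
M=m\,\omega(B_{13R}),\qquad u(x)=\frac{R^{n-1}}{M}\,G(Rx),\qquad E=(R^{-1}F)\cap\overline{B_{12}}.
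\]
By \eqref{eq:green}, $u$ is non-negative and subharmonic near $\overline{B_{12}}$, and its Riesz measure restricted to $B_{12}$ is
\[
\mu(A)=\frac{\omega(RA\cap B_{12R})}{M}.
\]
We check the hypotheses of Theorem \ref{thm:key}.

\medskip
\noindent\textbf{Hypothesis a).} This holds because $0\in F$ and $G=0$ on $F$.

\medskip
\noindent\textbf{Hypothesis b).} Let $\xi\in E$, so that $R\xi\in F$ and $B(R\xi,R)\subset B_{13R}$. For $0<r\leq1$, \eqref{eq:mono} gives
\[
\Theta^n_\mu(\xi,r)\leq\frac{R^n}{M}\,\Theta^n_\omega(R\xi,Rr)
\leq\frac{m\,\omega(B(R\xi,R))}{M}\leq1.
\]
For $r>1$ we have $\Theta^n_\mu(\xi,r)\leq\mu(B_{12})\leq1$. Moreover, the first inequality in the display and \eqref{eq:unif} show that $\theta(t)\to0$ as $t\to0$.

\medskip
\noindent\textbf{Hypothesis c).} By the choice of $R$, we have $\mu(B_{12}\setminus E)=\omega(B_{12R}\setminus F)/M\leq\delta$.

\medskip
Now \eqref{eq:doub} and Theorem \ref{thm:key} yield
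\[
\frac1{13^{n+2}\,m}\leq\frac{\omega(B_R)}{M}=\mu(B_1)\lesssim\delta^{1/3}.
\]
Since $m$ is fixed and $\delta$ is arbitrary, this is a contradiction, and Theorem \ref{thm:main} is proved.\qed

\begin{remark}
The open set $\Omega$ entered only through \eqref{eq:green}. So the same proof applies to the Riesz measure of any non-negative subharmonic function $v$ in an open subset of $\R^{n+1}$. It gives \eqref{eq:osc} for that measure at almost every point of $\{v=0\}$ where the lower density vanishes.
\end{remark}

\end{document}
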